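# Nearest Parseval frames for every monotone unitarily invariant cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a bounded Hilbert space operator. We determine, up to entrywise domination, all singular value sequences of compact errors $F-X$ with $X$ a partial isometry. They are the spectra of sums of three positive operators whose eigenvalues are read off from $F$. We then find the distance from $F$ to the partial isometries, all nearest points, and the exact uniqueness criterion in every Schatten class $0<p<\infty$. For $p>1$ the nearest points come from rounding the singular values. For $p=1$ further solutions appear. For $p<1$ rounding is in general not optimal, and the nearest points are direct sums of explicit blocks of size at most three.

## 1. The problem and earlier results

Let $H,K$ be separable complex Hilbert spaces, and let $F:H\to K$ be bounded, with polar decomposition $F=U|F|$. We seek the partial isometries $X$ nearest to $F$; the zero operator is allowed. When $H=\ell^2$, bounded operators, closed range operators and partial isometries are the synthesis operators of Bessel sequences, frames for subspaces and Parseval frames for subspaces, respectively.

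The best earlier results I know are the following.

* Frank, Paulsen and Tiballi [8] solved the Hilbert–Schmidt problem under the constraint $\ker X=\ker F$.
* Chiumiento [3, Theorem 5.3] removed this constraint for $F$ with closed range. A closing remark there states that existence extends to symmetrically normed ideals, and uniqueness to the Schatten classes with $1<p<\infty$.
* For matrices, Antezana and Chiumiento [1] gave a minimizer for every unitarily invariant norm, and all minimizers for strictly convex ones. See [16] for a recent survey of matrix nearness problems.
* Wu [17] and Chiumiento [4] treated the operator norm. Maher [15] treated positive operators in Schatten norms.
* Outside the convex range, Del Corso, Poloni, Robol and Vandebril [5] found the least rank of $F-X$ for unitary matrices $X$. The concave Mirsky inequality [2, 6] gives lower bounds for $p<1$, but they are not sharp here. For $F=\operatorname{diag}(1+\varepsilon,1-\varepsilon)$ with $\varepsilon$ small, its bound on $\min\|F-X\|_p^p$ has order $\varepsilon$, whereas the true value is $(2\varepsilon)^p$.

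To my knowledge, Theorems 1–3 below are new even for matrices. Theorem 1 applies to every cost that is monotone in the singular values, with no convexity assumption. Theorems 2 and 3 give all minimizers for strictly concave costs and for the trace norm. Theorem 4 extends the main theorem of [3] to arbitrary elements of semifinite von Neumann algebras and all strictly convex gauges, and corrects its uniqueness criterion. Closed range is never assumed.

## 2. Results

Write $s(E)=(s_j(E))_{j\ge1}$ for the nonincreasing singular values of a compact operator, padded with zeros. Write $w\otimes w=\langle\,\cdot\,,w\rangle w$. Put
$$\Omega=\{-1,0,1\},\qquad \delta(t)=\operatorname{dist}(t,\Omega).$$
A *gauge* is a continuous nondecreasing function $\varphi:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$.

The *rounded solutions* are the partial isometries
$$Y_q=U\big(1_{(1/2,\infty)}(|F|)+q\big),\qquad q\text{ a projection},\quad q\le 1_{\{1/2\}}(|F|).$$
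They satisfy $|F-Y_q|=\delta(|F|)$.

### Cuts

If $F-X$ is compact for a partial isometry $X$, then $|F|$ is a projection modulo the compact operators. Hence $\delta(|F|)$ is compact. **Except in Theorem 4, assume that $\delta(|F|)$ is compact.**

Then $H_0=(\ker\delta(|F|))^\perp$ has an orthonormal basis of eigenvectors of $|F|$. Their eigenvalues, the *nontrivial singular values*, lie outside $\{0,1\}$, have finite multiplicity, and accumulate at most at $0$ and $1$.

A *cut* at $\theta\in(0,1)$ is an orthogonal decomposition $H_0=H_a\oplus H_b\oplus H_c$ into $|F|$-invariant subspaces whose eigenvalues lie in $(1,\infty)$, $[\theta,1)$ and $(0,\theta]$, respectively. The number $\theta$ is not part of the data. List the three sets of eigenvalues, with multiplicity, as
$$a_1\ge a_2\ge\cdots,\qquad b_1\le b_2\le\cdots,\qquad c_1\ge c_2\ge\cdots.$$
Define nonincreasing null sequences
$$\alpha_j=a_j-1,\qquad \beta_j=1-b_j,\qquad \gamma_j=c_j,$$
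padded with zeros, and put
$$d_j=\alpha_j+\beta_j+\gamma_j .$$
A *triple* for the cut consists of positive compact operators $P_a,P_b,P_c$ on a common Hilbert space with $s(P_a)=\alpha$, $s(P_b)=\beta$ and $s(P_c)=\gamma$.

**Theorem 1 (all monotone costs).**

**(a)** If $X$ is a partial isometry and $F-X$ is compact, there are a cut and a triple on $H$ such that
$$|F-X|\ge P_a+P_b+P_c .$$

**(b)** For every cut and every triple, there is a partial isometry $X$ with $F-X$ compact and
$$s(F-X)=s(P_a+P_b+P_c).$$

**(c)** Let $\Phi$ be any entrywise nondecreasing function of the singular values. The infimum of $\Phi(F-X)$ over partial isometries with $F-X$ compact equals the infimum of $\Phi(P_a+P_b+P_c)$ over cuts and triples. If $\Phi(E)=\operatorname{Tr}\varphi(|E|)$ for an arbitrary gauge $\varphi$, the infimum is attained.

For a general cost this is a reduction to Horn's problem on spectra of sums, rather than a closed formula. For concave and convex gauges the answer is explicit.

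### Block solutions

Fix a cut. On $H_a\oplus H_b\oplus H_c$ put
$$J=I\oplus(-I)\oplus I,\qquad T=J|F|,\qquad T^\circ=I\oplus(-I)\oplus0 .$$
For $S=S^*=S^3$ on $H_0$, define
$$X_S=UJS\ \text{ on }H_0,\qquad X_S=F\ \text{ on }H_0^\perp .$$
Since $U$ is isometric on $H_0$ and $F=U$ on $H_0^\perp$, this is a partial isometry, and
$$|F-X_S|=|T-S|\oplus0. \tag{1}$$

Let $\Lambda_j$ consist of those of the numbers $a_j,-b_j,c_j$ that exist. For $\lambda=a_j,-b_j,c_j$ put $\lambda^\circ=1,-1,0$, respectively. Define $\rho_{j,\lambda}$ by
$$\prod_{\lambda\in\Lambda_j}\frac{z-\lambda^\circ}{z-\lambda}=1+\sum_{\lambda\in\Lambda_j}\frac{\rho_{j,\lambda}}{z-\lambda}. \tag{2}$$
The intervals $[\lambda^\circ,\lambda]$, $\lambda\in\Lambda_j$, are disjoint, so the residues $\rho_{j,\lambda}$ are positive. Expansion at infinity gives $\sum_\lambda\rho_{j,\lambda}=d_j$.

Choose any orthonormal basis $(v_{j,\lambda})$ of $H_0$ with $Tv_{j,\lambda}=\lambda v_{j,\lambda}$, and set
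$$w_j=\sum_{\lambda\in\Lambda_j}\sqrt{\rho_{j,\lambda}}\,v_{j,\lambda},\qquad S=T-\sum_jw_j\otimes w_j .$$
By (2) and the rank one determinant formula, $S$ has characteristic polynomial $\prod_{\lambda\in\Lambda_j}(z-\lambda^\circ)$ on the $j$-th block. Thus $S^3=S$. We call $X_S$ a *block solution*. By (1),
$$s_j(F-X_S)=d_j\qquad(j\ge1). \tag{3}$$

**Theorem 2 (concave costs).** Let $\varphi$ be a concave gauge. Some partial isometry has $\operatorname{Tr}\varphi(|F-X|)<\infty$ if and only if $\operatorname{Tr}\varphi(\delta(|F|))<\infty$. In that case
$$\min_X\operatorname{Tr}\varphi(|F-X|)=\min_{\text{cuts}}\ \sum_j\varphi(\alpha_j+\beta_j+\gamma_j).$$
Suppose also that $\varphi$ is strictly concave, for example $\varphi(t)=t^p$ with $0<p<1$. Then the minimizers are exactly the block solutions of the optimal cuts. The minimizer is unique if and only if there is exactly one optimal cut and at most one of its three subspaces is nonzero.

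The optimal cut need not be at $1/2$. For $F=\frac25I_2$ and $p=\frac12$, the rounded solution is $0$, with cost $2\sqrt{2/5}$. The minimizers have rank one and cost $1$.

**Corollary.** For $0<p<1$,
$$\|F-Y_0\|_p\le3^{1/p-1}\inf_X\|F-X\|_p,$$
and the constant is sharp.

*Proof.* For every cut,
$$\operatorname{Tr}\delta(|F|)^p\le\sum_j(\alpha_j^p+\beta_j^p+\gamma_j^p)\le3^{1-p}\sum_jd_j^p.$$
Equality holds for $F=\operatorname{diag}(1+\varepsilon,1-\varepsilon,\varepsilon)$, $0<\varepsilon<1/2$, with the cut at $1/2$. ∎

**Theorem 3 (trace norm).** Suppose $\operatorname{Tr}\delta(|F|)<\infty$. Then $\min_X\|F-X\|_1=\operatorname{Tr}\delta(|F|)$. The minimizers are exactly the operators $X_S$ for which the cut is at $1/2$ and
$$S=S^*=S^3,\qquad S\le T,\qquad S-T^\circ\text{ is trace class with trace }0 .$$
The minimizer is unique if and only if all nontrivial singular values lie in a single one of the intervals $(0,\frac12)$, $(\frac12,1)$, $(1,\infty)$.

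**Theorem 4 (convex costs).** Let $\mathcal M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $F\in\mathcal M$ be arbitrary. Every partial isometry $X\in\mathcal M$ satisfies
$$\tau\big((\delta(|F|)-t)_+\big)\le\tau\big((|F-X|-t)_+\big)\qquad(t\ge0). \tag{4}$$
If the two sides are finite and equal for all $t>0$, then $X=Y_q$ for some $q\in\mathcal M$.

Consequently the $Y_q$ minimize $\tau(\varphi(|F-X|))$ for every convex gauge. If $\varphi$ is strictly convex and the minimum is finite, they are the only minimizers. In that case the minimizer is unique if and only if $1_{\{1/2\}}(|F|)=0$.

Operators $H\to K$ are covered as a corner of $B(H\oplus K)$. The problem in [3] is the case of closed range and $\varphi(t)=t^2$. Inequality (4) is of Lidskii type; compare [10].

The 2017 preprint of [3] asserts uniqueness whenever $1/2$ has multiplicity at most one. Multiplicity one must be excluded: both $I$ and $\operatorname{diag}(0,1,1,\dots)$ are nearest to $\operatorname{diag}(\frac12,1,1,\dots)$.

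### Notation for the proofs

Given a partial isometry $X$, put $E=F-X$ and
$$A=\begin{pmatrix}0&F^*\\F&0\end{pmatrix},\qquad B=\begin{pmatrix}0&X^*\\X&0\end{pmatrix},\qquad V=A-B,\qquad \Gamma=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.$$
The spectrum of $B$ lies in $\Omega$, and $\Gamma$ anticommutes with $A$, $B$ and $V$. If $E$ is compact, the positive and negative parts $V_\pm$ both have the same nonzero eigenvalues as $|E|$.

## 3. Proof of Theorem 1

We use the solution of Horn's problem by Klyachko [11] and Knutson and Tao [12]; see also [7].

> The triples $(\mu,\nu,\lambda)$ of nonincreasing spectra of Hermitian $n\times n$ matrices $S$, $R$, $S+R$ form a rational polyhedral cone. A triple of partitions with at most $n$ parts belongs to it if and only if the Littlewood–Richardson coefficient $c^\lambda_{\mu\nu}$ is positive.

Recall from [14, Chapter I] that $c^\lambda_{\mu\nu}$ is the coefficient of the Schur function $\mathsf s_\lambda$ in $\mathsf s_\mu\mathsf s_\nu$, and also of $\mathsf s_\nu$ in $\mathsf s_{\lambda/\mu}$. It is invariant under transposing all three partitions. It counts semistandard fillings of $\lambda/\mu$ with content $\nu$ whose reverse row word is a lattice word.

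**Lemma 5.** Let $\mu\in\mathbb R^n$ consist of $n_1$ entries $1$, then $n_0$ entries $0$, then $n_{-1}$ entries $-1$. Let $\lambda\ge\mu$ and $\nu\ge0$ be nonincreasing vectors in $\mathbb R^n$. Put
$$x_j=(\lambda_j-1)_+,\qquad y_j=\min\{(\lambda_{n_1+j})_+,1\},\qquad z_j=\min\{\lambda_{n_1+n_0+j}+1,1\},$$
with value $0$ when the index of $\lambda$ exceeds $n$. Consider two statements.

1. There are Hermitian matrices with spectra $\mu,\nu$ whose sum has spectrum $\lambda$.
2. There are positive $n\times n$ matrices with spectra $x,y,z$ whose sum has spectrum $\nu$.

Statement 1 implies statement 2. The converse holds if $\lambda_i\le\mu_i+1$ for all $i>n_1$.

*Proof.* Both statements are closed conditions on $(\lambda,\nu)$. The first defines a rational polyhedron. Under the extra hypothesis, $x,y,z$ are the three consecutive segments of $\lambda-\mu$. The second statement then also defines a rational polyhedron, once we add the spectrum of the sum of the first two matrices as a variable. Rational points are dense in a rational polyhedron. In either implication we may therefore assume that all the data are rational, with common denominator $N$.

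Cut the skew diagram $\Theta=N(\lambda+1)/N(\mu+1)$ vertically after columns $N$ and $2N$. The three pieces are translates of the Young diagrams $Nz$, $Ny$ and $Nx$.

After transposition the cuts are horizontal. Sliding the pieces horizontally until they share no column preserves the row word of a filling and only removes column constraints. The Schur function of the separated diagram is the product of those of its pieces. Transposing back, we see that
$$\mathsf s_{Nx}\mathsf s_{Ny}\mathsf s_{Nz}-\mathsf s_\Theta$$
has nonnegative Schur coefficients. Under the extra hypothesis the pieces already share no row or column, so this difference is zero.

By the quoted theorem, statement 1 says that $\mathsf s_{N\nu}$ occurs in $\mathsf s_\Theta$. By the same theorem applied twice, $\mathsf s_{N\nu}$ occurs in $\mathsf s_{Nx}\mathsf s_{Ny}\mathsf s_{Nz}$ exactly when statement 2 holds with an intermediate spectrum in $N^{-1}\mathbb Z^n$. Both implications follow. ∎

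To pass to infinite dimension we use the following fact. If $D\ge0$ is compact, then
$$\{P:0\le P\le D\}=\{D^{1/2}ZD^{1/2}:0\le Z\le I\}\quad\text{is norm compact.} \tag{5}$$

### Part (a)

*Finite rank.* Suppose first that $E$ has finite rank. The finite dimensional spaces
$$H'=\operatorname{ran}E^*+X^*X\operatorname{ran}E^*+X^*\operatorname{ran}E,\qquad K'=\operatorname{ran}E+XX^*\operatorname{ran}E+X\operatorname{ran}E^*$$
satisfy $XH'\subset K'$ and $X^*K'\subset H'$. On the complementary summand, $F=X$ is a partial isometry. So we may assume that $H$ and $K$ are finite dimensional.

Let $k=\operatorname{rank}X$ and $s_i=s_i(F)$. Apply Lemma 5 to the matrices $B$ and $V_+$, with $n_1=n_{-1}=k$. (Comparison with $B+V_+$ is the device of Li and Mathias [13].) We find that $V_+$, and hence $|E|$, is a sum of three positive operators with eigenvalue lists $x,y,z$, up to zeros.

The eigenvalues of $A$ are $\pm s_i$ and zeros, and $B+V_+\ge A$. Weyl monotonicity gives
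$$x_j\ge(s_j-1)_+,\qquad y_j\ge\min\{s_{k+j},1\},\qquad z_j\ge(1-s_{k+1-j})_+\quad(j\le k\text{ in the last}).$$
Define a cut by placing a singular vector with $s_i\in(0,1)$ in $H_b$ if $i\le k$, and in $H_c$ otherwise. Then $x\ge\alpha$, $y\ge\gamma$ and $z\ge\beta$ entrywise. Lowering the eigenvalues of the three summands gives the required triple.

*General case.* Let $E_m$ be the rank $m$ truncation of the singular value expansion of $E$, and put $F_m=X+E_m$. The first step gives cuts of $F_m$, with lists $\alpha^m,\beta^m,\gamma^m$, and triples whose sums are at most $|E_m|\le|E|$.

By (5), a subsequence of these triples converges in norm. The three limits have sum at most $|E|$. Their eigenvalue lists $\alpha',\beta',\gamma'$ satisfy $\beta_1'+\gamma_1'\le1$, because this inequality holds for every cut.

For continuous $h$ vanishing near $\{0,1\}$,
$$\operatorname{Tr}h(|F_m|)=\sum_j\big[h(1+\alpha^m_j)+h(1-\beta^m_j)+h(\gamma^m_j)\big].$$
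All the lists are dominated by $s(E)$. So the number of nonzero terms and the rank of $h(|F_m|)$ are bounded independently of $m$, and we may pass to the limit. It follows that the nontrivial singular values of $F$, with multiplicity, are the entries of $1+\alpha'$, $1-\beta'$ and $\gamma'$ outside $\{0,1\}$.

In the second and third limit operators, replace every eigenvalue equal to $1$ by $0$. The resulting lists satisfy $\gamma_1\le1-\beta_1$ and $\beta_1,\gamma_1<1$. They therefore come from a cut of $F$, which proves (a).

### Part (b)

Fix a cut at $\theta$ and a triple. Let $H_m\subset H_0$ be spanned by the first $m$ eigenvectors in each of $H_a,H_b,H_c$, as far as they exist. Truncate each member of the triple to its first $m$ eigenvalues. The ranks of the truncations add up to $\dim H_m$, so we may regard them as matrices of that size.

Apply the converse in Lemma 5, with $\lambda$ and $\mu$ the spectra of $T$ and $T^\circ$ on $H_m$. We obtain a self-adjoint $S_m$ on $H_m$, unitarily equivalent to $T^\circ|_{H_m}$, such that
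$$R_m:=T|_{H_m}-S_m\ge0,\qquad \|R_m\|\le d_1,\qquad s(R_m)\to s(P_a+P_b+P_c).$$

Put $\Delta=T-T^\circ$, which is positive, injective and compact. Put $\varepsilon=\min\{\theta,1-\theta\}$. We claim that
$$R_m\le M\Delta|_{H_m},\qquad M=3(1+d_1/\varepsilon). \tag{6}$$

Work on $H_m$, and let $w=R_m^{1/2}u$ with $\|u\|=1$. Then $S_m\le T-w\otimes w\le T$. Fix $\omega\in\Omega$. The operator $T$ has no eigenvalue in $(\omega-\varepsilon,\omega]$. For $t\in(\omega-\varepsilon,\omega)$, the operators $S_m-t$ and $T-t$ are invertible and have the same number of positive eigenvalues. By monotonicity the same holds for $T-w\otimes w-t$. Hence
$$0<\frac{\det(T-t-w\otimes w)}{\det(T-t)}=1-\langle(T-t)^{-1}w,w\rangle .$$

Letting $t\uparrow\omega$ gives $\langle(T-\omega)^{-1}w,w\rangle\le1$. Eigenvalues below $\omega$ contribute at least $-d_1/\varepsilon$ in total, and the others contribute nonnegatively. So the part of $\langle\Delta^{-1}w,w\rangle$ coming from $\ker(T^\circ-\omega)$ is at most $1+d_1/\varepsilon$. Summing over $\omega$ gives $\|\Delta^{-1/2}R_m^{1/2}\|^2\le M$, which is (6).

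Extend $R_m$ by $0$ and $S_m$ by $T^\circ$ to all of $H_0$. By (5) and (6), a subsequence of $R_m$ converges in norm to some compact $R\ge0$. Along it, $S_m\to S:=T-R$ in norm, so $S^3=S$. By (1), $s(F-X_S)=s(R)=s(P_a+P_b+P_c)$.

### Part (c)

The infima are equal by (a) and (b). For attainment, assume that the infimum is finite.

The lists of a cut are determined by the integer
$$k=\#\{j:c_j\ge\tfrac12\}-\#\{j:b_j<\tfrac12\}.$$
Every triple for the cut has cost at least $|k|\varphi(\frac12)$. So along a minimizing sequence of triples we may assume that the lists are fixed.

Weyl's inequality gives $s_{3j-2}(P_a+P_b+P_c)\le d_j$. Transfer each triple to $\ell^2$ so that its sum is diagonal with nonincreasing entries. All the summands are then dominated by one compact operator. By (5), a subsequence converges to a triple. That triple is optimal by Fatou's lemma, and (b) gives a minimizer. ∎

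## 4. Proof of Theorem 4

We use a standard trace formula. If $D,W$ are bounded and self-adjoint, $\tau(|W|)<\infty$, and $h\in C^\infty(\mathbb R)$, then
$$\tau\big(h(D+W)-h(D)\big)=\int_0^1\tau\big(h'(D+uW)W\big)\,du. \tag{7}$$
For polynomials this is cyclicity of the trace, and power series give it for exponentials. The general case follows by taking $h$ compactly supported and using Fourier inversion with $\|e^{iy(D+W)}-e^{iyD}\|_1\le|y|\|W\|_1$.

Write $\tau$ also for the trace on $M_2(\mathcal M)$. Replacing $\delta(|F|)$ and $|E|$ by $\delta(A)$ and $|V|$ doubles both sides of (4).

**The inequality.** Put $W=\operatorname{sgn}(V)(|V|-t)_+$, and assume $\tau(|W|)<\infty$. The operator $D=A-W$ satisfies $\|D-B\|\le t$. Its spectrum therefore lies in $\{\delta\le t\}$.

Mollifying $(\delta-t-\varepsilon)_+$ at scale $\varepsilon$ gives a smooth $h$ with $|h'|\le1$, $h\ge(\delta-t-2\varepsilon)_+$ and $h(D)=0$. By (7), $\tau(h(A))\le\tau(|W|)$. Letting $\varepsilon\downarrow0$ proves (4).

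**Equality.** Suppose both sides of (4) are finite and equal for all $t>0$. Differentiating from the right shows that $|V|$ and $\delta(A)$ have the same finite distribution function on $(0,\infty)$.

Let $e_t=1_{(t,\infty)}(\delta(A))$. For $\omega\in\Omega$ put $Q_\omega=1_{\{\omega\}}(B)$ and $g_\omega(x)=(x-\omega)^2-\delta(x)^2\ge0$. Since $V=\sum_\omega Q_\omega(A-\omega)$, we have $V^2=\sum_\omega(A-\omega)Q_\omega(A-\omega)$. Therefore
$$\tau\big(e_t(V^2-t^2)\big)=\tau\big((\delta(A)^2-t^2)_+\big)+\sum_\omega\tau\big(Q_\omega g_\omega(A)e_t\big).$$
On the other hand,
$$\tau\big(e_t(V^2-t^2)\big)\le\tau\big(e_t(V^2-t^2)_+\big)\le\tau\big((V^2-t^2)_+\big)=\tau\big((\delta(A)^2-t^2)_+\big).$$
Faithfulness of $\tau$ gives $Q_\omega g_\omega(A)e_t=0$ and $(1-e_t)(V^2-t^2)_+=0$.

Let $t\downarrow0$. The second identity shows that $B=A$ on $\ker\delta(A)$. Together with the first, this gives $Q_\omega g_\omega(A)=0$ on the whole space. Thus
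$$Q_1\le1_{[1/2,\infty)}(A),\qquad Q_0\le1_{[-1/2,1/2]}(A),\qquad Q_{-1}\le1_{(-\infty,-1/2]}(A).$$
It follows that $B=\operatorname{sgn}(A)B^2$ and $1_{(1/2,\infty)}(|A|)\le B^2\le1_{[1/2,\infty)}(|A|)$. Taking corners gives $X=UX^*X=Y_q$ for some $q$.

**Gauges.** A convex gauge has the form $\varphi(s)=\int_{[0,\infty)}(s-t)_+\,dm(t)$ with $m\ge0$. Integrating (4) shows that each $Y_q$ is a minimizer.

If $\varphi$ is strictly convex, $m$ charges every open interval in $(0,\infty)$. For a minimizer of finite cost, both sides of (4) are finite and continuous on $(0,\infty)$, and equal $m$-almost everywhere. So they are equal for all $t>0$, and $X=Y_q$. ∎

## 5. Proofs of Theorems 2 and 3

We use the following properties of Krein's spectral shift function [18, Chapter 8]. Let $C,D$ be bounded self-adjoint operators with $C-D$ trace class. Relations between functions are understood almost everywhere.

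* **(S1)** There is a unique real, compactly supported $\xi=\xi(C,D)\in L^1(\mathbb R)$ with $\operatorname{Tr}(h(C)-h(D))=\int h'\xi$ for all smooth $h$. It satisfies $\int\xi=\operatorname{Tr}(C-D)$ and $\|\xi\|_1\le\|C-D\|_1$.
* **(S2)** $-\operatorname{rank}(C-D)_-\le\xi\le\operatorname{rank}(C-D)_+$.
* **(S3)** On an open interval free of essential spectrum, $\xi$ is an integer valued step function, and $\xi(t-)-\xi(t+)=\dim\ker(C-t)-\dim\ker(D-t)$.
* **(S4)** If $C-D=w\otimes w$ and $z\notin\mathbb R$, then
$$1+\langle(D-z)^{-1}w,w\rangle=\big(1+\langle(z-C)^{-1}w,w\rangle\big)^{-1}=\exp\int\frac{\xi(t)}{t-z}\,dt .$$

By uniqueness, $\xi$ is unitarily invariant, additive along chains and over direct sums, and satisfies $\xi(-C,-D)(t)=-\xi(C,D)(-t)$.

**Lemma 6.** Suppose $P=C-D\ge0$ is trace class. If $\xi(C,D)=0$ on $(\lambda,\lambda+\varepsilon)$, then $P$ vanishes on $\ker(D-\lambda)$. If $\xi(C,D)=0$ on $(\lambda-\varepsilon,\lambda)$, then $P$ vanishes on $\ker(C-\lambda)$.

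*Proof.* For the first statement, let $w\otimes w\le P$. Then $0\le\xi(D+w\otimes w,D)\le\xi(C,D)$. Apply (S4) to the pair $(D+w\otimes w,D)$ at $z=\lambda+iy$, with $y>0$.

The real part of $(t-z)^{-1}$ is negative for $t<\lambda$. So the exponential has modulus at most $\exp(\operatorname{Tr}P/\varepsilon)$. The left side has imaginary part at least $\|\Pi w\|^2/y$, where $\Pi$ projects onto $\ker(D-\lambda)$. Letting $y\downarrow0$ gives $\Pi w=0$. Such vectors $w$ span a dense subspace of $\overline{\operatorname{ran}P}$, so $P\Pi=0$.

For the second statement, apply the first to the pair $(-D,-C)$. ∎

For a cut, put
$$\chi_j=\sum_{\lambda\in\Lambda_j}1_{(\lambda^\circ,\lambda)},\qquad \eta=\sum_j\chi_j .$$
The $\chi_j$ form a nonincreasing sequence of indicator functions, and $\int\chi_j=d_j$.

**Proposition 7.** Let $X$ be a partial isometry with $E=F-X$ trace class. There is a cut such that
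$$\sum_{j>r}d_j\le\sum_{j>r}s_j(E)\qquad(r=0,1,2,\dots). \tag{8}$$
It can be chosen so that equality for $r=0$ implies $X=X_S$, where $S=S^*=S^3$, $S\le T$ and $\xi(T,S)=\eta$.

*Proof.* **Step 1: the cut.** Let $\xi=\xi(A,B)$. Conjugation by $\Gamma$ shows that $\xi$ is odd. By (S3), on each of $(0,1)$ and $(1,\infty)$ it is integer valued and nonincreasing, and drops by $\dim\ker(|F|-t)$ at $t$.

For a cut, let $\zeta$ be the odd function with
$$\zeta(t)=\begin{cases}\#\{j:c_j>t\}-\#\{j:b_j<t\},&0<t<1,\\ \#\{j:a_j>t\},&t>1.\end{cases}$$
Then $\zeta_+=\eta$, and the set $\{t>0:|\zeta(t)|\ge j\}$ has measure $d_j$. For every cut, $\xi=\zeta$ on $(1,\infty)$. On $(0,1)$ there are three cases.

* Some $\theta\in(0,1)$ has $\xi(\theta-)\ge0\ge\xi(\theta+)$. Cut at $\theta$, placing a subspace of $\ker(|F|-\theta)$ of dimension $\xi(\theta-)$ in $H_c$ and its complement in $H_b$. Then $\xi=\zeta$.
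* We have $\xi\ge1$ throughout $(0,1)$. Then $\xi$ is constant just to the left of $1$, so there is a cut with $H_b=0$. For it, $|\xi|\ge|\zeta|+1$ on $(0,1)$.
* We have $\xi\le-1$ throughout $(0,1)$. Similarly there is a cut with $H_c=0$, and $|\xi|\ge|\zeta|+1$ on $(0,1)$.

**Step 2: the tails.** The estimate in this step is a form of the Hundertmark–Simon bound [9]. Split $E$ into its rank $r$ truncation and a remainder, and split $V$ accordingly. By (S2), the first part contributes a spectral shift of modulus at most $r$. By (S1), the second contributes one of $L^1$ norm at most $2\sum_{j>r}s_j(E)$. Since $\xi$ is odd,
$$\sum_{j>r}d_j=\int_0^\infty(|\zeta|-r)_+\le\int_0^\infty(|\xi|-r)_+\le\sum_{j>r}s_j(E).$$
This is (8).

From now on assume equality for $r=0$. Then $\xi=\zeta$ and $\|\xi\|_1=\|V\|_1$.

**Step 3: separating the two signs of $V$.** Choose odd smooth functions $g_m$ with $|g_m|\le1$ and $\int g_m\xi\to\|\xi\|_1$. By (7) and (S1), the nonnegative functions
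$$u\mapsto\|V\|_1-\operatorname{Tr}\big(g_m(B+uV)V\big)$$
tend to zero in $L^1[0,1]$. Along a subsequence they tend to zero at some fixed $u$. Let $Z$ be a weak operator cluster point of the corresponding operators $g_m(B+uV)$.

Then $Z$ is a self-adjoint contraction that commutes with $B+uV$ and anticommutes with $\Gamma$. Also $\operatorname{Tr}(ZV)=\|V\|_1$, which says
$$\operatorname{Tr}((I-Z)V_+)+\operatorname{Tr}((I+Z)V_-)=0.$$
Hence $ZV_\pm=\pm V_\pm$. So $Z$ commutes with $V$, and therefore with $A$ and $B$.

The orthogonal subspaces $L=\ker(Z-I)$ and $\Gamma L=\ker(Z+I)$ reduce $A$ and $B$. They contain the ranges of $V_+$ and $V_-$, respectively. Put $\xi_L=\xi(A|_L,B|_L)\ge0$. Then $\xi(t)=\xi_L(t)-\xi_L(-t)$, so $\xi_L\ge\xi_+$. Both of these functions have integral $\frac12\|V\|_1$. Thus $\xi_L=\xi_+=\eta$.

**Step 4: returning to $H_0$.** The function $\eta$ vanishes on an interval immediately to the left of each $\omega\in\Omega$. By Lemma 6, $V$ vanishes on each $\ker(A|_L-\omega)$. Remove these three kernels from $L$, and call the remainder $L_0$.

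The space $L_0$ reduces $A$ and $B$, the restricted pair still has spectral shift $\eta$, and $V=0$ on $(L_0\oplus\Gamma L_0)^\perp$. Since $A$ is diagonalizable, (S3) shows that $L_0$ has an orthonormal basis of eigenvectors of $A$ with eigenvalues exactly $a_j,-b_j,c_j$.

As $L_0\perp\Gamma L_0$, the map $\pi(x,y)=\sqrt2\,x$ is an isometry from $L_0$ into $H$. An eigenvector of $A$ with eigenvalue $\lambda\ne0$ has the form $(x,\operatorname{sgn}(\lambda)Ux)$ with $|F|x=|\lambda|x$. Counting the finite multiplicities shows that $\pi$ maps onto $H_0$.

The images under $\pi$ of the spectral subspaces for $(1,\infty)$, $(-1,0)$ and $(0,1)$ form a cut with the same lists as before. For this cut,
$$L_0=\{(x,UJx):x\in H_0\},\qquad \pi A\pi^{-1}=T .$$
Put $S=\pi B\pi^{-1}$. Then $S=S^*=S^3$, $S\le T$ and $\xi(T,S)=\eta$.

For $x\in H_0$, the second coordinate of $B(x,UJx)=(Sx,UJSx)$ gives $Xx=UJSx$. For $x\perp H_0$, the vector $(x,0)$ is orthogonal to $L_0\oplus\Gamma L_0$, so $Ex=0$. Hence $X=X_S$. ∎

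### Proof of Theorem 2

**The value.** On a bounded interval, a concave gauge dominates a positive multiple of the identity function. So finite cost implies that $E$ is trace class, and Proposition 7 applies.

For a nonnegative, nonincreasing, summable sequence $x$ and $t>0$,
$$\sum_j\min(x_j,t)=\min_{r\ge0}\Big(rt+\sum_{j>r}x_j\Big).$$
Thus (8) gives
$$\sum_j\min(d_j,t)\le\sum_j\min(s_j(E),t)\qquad(t>0). \tag{9}$$
Write $\varphi(s)=\kappa s+\int_{(0,\infty)}\min(s,t)\,dm(t)$, with $\kappa\ge0$ and $m=-\varphi''\ge0$. Then (8) and (9) yield
$$\sum_j\varphi(d_j)\le\operatorname{Tr}\varphi(|E|).$$
By (3), the block solutions of the cut attain the left side. The minimum over cuts exists because, as in the proof of Theorem 1(c), only finitely many sets of lists have cost below a given bound.

Every cut satisfies $\operatorname{Tr}\varphi(\delta(|F|))\le3\sum_j\varphi(d_j)$, and $Y_0$ has cost $\operatorname{Tr}\varphi(\delta(|F|))$. This proves the finiteness criterion.

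**All minimizers.** Let $\varphi$ be strictly concave and let $X$ be a minimizer. The cut from Proposition 7 is then optimal. The measure $m$ charges every interval, and both sides of (9) are continuous in $t$. So (9) is an equality for all $t>0$, and differentiating gives $s(E)=d$.

By Proposition 7, $X=X_S$ with $S\le T$ and $\xi(T,S)=\eta$. By (1), we can write
$$T-S=\sum_jw_j\otimes w_j,$$
with orthogonal vectors satisfying $\|w_j\|^2=d_j$.

Put $S_1=S+w_1\otimes w_1$. By (S2) and additivity,
$$0\le\xi(S_1,S)\le\min(\eta,1)=\chi_1 .$$
Both $\xi(S_1,S)$ and $\chi_1$ have integral $d_1$, so they are equal. Now (S4) and (2) give
$$\langle(z-S_1)^{-1}w_1,w_1\rangle=\sum_{\lambda\in\Lambda_1}\frac{\rho_{1,\lambda}}{z-\lambda}.$$
By the spectral theorem, $w_1=\sum_{\lambda\in\Lambda_1}\sqrt{\rho_{1,\lambda}}\,v_{1,\lambda}$ for unit vectors with $S_1v_{1,\lambda}=\lambda v_{1,\lambda}$.

The function $\xi(T,S_1)=\sum_{j\ge2}\chi_j$ vanishes immediately to the right of every $\lambda\in\Lambda_1$. By Lemma 6, $(T-S_1)v_{1,\lambda}=0$. So the $v_{1,\lambda}$ are eigenvectors of $T$ and are orthogonal to all $w_j$ with $j\ge2$. Their span reduces $T$ and $S$.

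On its orthogonal complement, $T-S=\sum_{j\ge2}w_j\otimes w_j$, and the spectral shift is $\sum_{j\ge2}\chi_j$. We may therefore repeat the argument. It produces an orthonormal family $(v_{j,\lambda})$ of eigenvectors of $T$, which is a basis of $H_0$ because it exhausts every multiplicity. Thus $X$ is a block solution.

**Uniqueness.** Suppose an optimal cut has two nonzero subspaces. Then $|\Lambda_1|\ge2$, and changing the phase of one $v_{1,\lambda}$ produces a circle of distinct minimizers.

A cut with at most one nonzero subspace has the single block solution $X_{T^\circ}$. Two distinct cuts of this kind must have $H_0=H_b$ and $H_0=H_c$, and they give different solutions. This proves the criterion. ∎

### Proof of Theorem 3

Every cut satisfies $\sum_jd_j\ge\operatorname{Tr}\delta(|F|)$, with equality exactly for cuts at $1/2$. Also $\|F-Y_0\|_1=\operatorname{Tr}\delta(|F|)$. By Proposition 7, this value is the minimum, and every minimizer is $X_S$ for a cut at $1/2$ with $S\le T$.

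For such a cut and such an $S$,
$$\|F-X_S\|_1=\operatorname{Tr}(T-S),\qquad \operatorname{Tr}\delta(|F|)=\operatorname{Tr}(T-T^\circ).$$
So $X_S$ is a minimizer exactly when $S-T^\circ$ is trace class with trace zero.

Suppose all nontrivial singular values lie in one of the three stated intervals. There is then only one cut at $1/2$, and $T^\circ=\omega I$ for some $\omega\in\Omega$. If $\omega=1$, then $S\le T^\circ$ automatically. Otherwise $S\le T\le(\omega+\frac12)I$, which again forces $S\le T^\circ$, since the spectrum of $S$ lies in $\Omega$. The trace condition now gives $S=T^\circ$, so the minimizer is unique.

Conversely, if $1/2$ is a singular value, there are at least two rounded solutions. If two of the intervals contain singular values, a cut at $1/2$ has $|\Lambda_1|\ge2$. Its block solutions are minimizers by (3), and there are infinitely many of them. ∎
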